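\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ddc}{dd^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Exact formulas for higher Lelong numbers\\ via non-pluripolar masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We replace the Do--Vu estimates for the higher Lelong numbers of Chi Li's singularities by an identity, and extend it to all circled plurisubharmonic germs whose Monge--Amp\`ere measure is defined. For isolated singularities without symmetry it survives as an inequality, which in top degree requires a growth condition.
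\end{abstract}

\noindent\textbf{\textit{Keywords:}} higher Lelong number, non-pluripolar product, Legendre transform.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U25, 32U15, 32W20.

\section{Introduction}

Throughout, $\B$ is the unit ball of $\C^n$ with $n\ge2$, $\ell(z):=\log\|z\|$ and $\ddc=\frac i\pi\partial\bar\partial$. We write $\cP$ for the set of plurisubharmonic (psh) functions near $0$ which are locally bounded away from $0$. The \emph{higher Lelong numbers} of $\psi\in\cP$ are
$$e_k(\psi):=\int_{\{0\}}(\ddc\psi)^k\wedge(\ddc\ell)^{n-k},\qquad 0\le k\le n.$$
They include the Lelong number $e_1$ and the residual Monge--Amp\`ere mass $e_n$. Two well-known conjectures about them have turned out to be false. Chi Li \cite{CLi} showed that multiplier ideals do not determine $e_n$, contrary to a conjecture of Demailly. Long Li and Xia \cite{LX} recently found $\psi\in\cP$ with $e_1(\psi)=0<e_n(\psi)$, contrary to the zero mass conjecture of Guedj and Rashkovskii.

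Chi Li's examples come from projective space. Let $\pi:\C^n\setminus\{0\}\to\P^{n-1}$ be the projection and $\omega$ the Fubini--Study form, so that $\pi^*\omega=\ddc\ell$. For a closed positive $(1,1)$-current $R$ on $\P^{n-1}$ and $0\le j\le n-1$, set
$$m_j(R):=\int_{\P^{n-1}}\langle R^j\rangle\wedge\omega^{n-1-j},$$
where the brackets denote the non-pluripolar product. Given an $\omega$-psh function $u$ and $\gamma\ge1$, set
$$\varphi_\gamma:=\max\{\ell+u\circ\pi,\ \gamma\ell\},\qquad \tilde e_j(u):=1-m_j(\omega+\ddc u).$$
One has $0=\tilde e_0(u)\le\dots\le\tilde e_{n-1}(u)\le1$, and $u$ has \emph{full mass} if $\tilde e_{n-1}(u)=0$. Chi Li conjectured that full mass is equivalent to $e_n(\varphi_2)=1$. Do and Vu \cite[Theorem 1.1]{DV} proved this through the estimates
\begin{equation}\label{DV}
\tilde e_{k-1}(u)\le e_k(\varphi_2)-1\le C\,\tilde e_{\min\{k,n-1\}}(u),
\end{equation}
with an unspecified constant $C$. Our first result computes the middle term.

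\begin{theorem}\label{A}
For every $\omega$-psh function $u$, every $\gamma\ge1$ and $1\le k\le n$,
$$e_k(\varphi_\gamma)=F_k(u,\gamma):=1+(\gamma-1)\sum_{j=1}^{k-1}\gamma^{k-1-j}\,\tilde e_j(u).$$
In particular $\tilde e_{k-1}(u)\le e_k(\varphi_2)-1\le(2^{k-1}-1)\,\tilde e_{k-1}(u)$, and both constants are optimal for $k\ge2$.
\end{theorem}

Thus $e_k(\varphi_2)=1$ if and only if $\tilde e_{k-1}(u)=0$, which (\ref{DV}) leaves open for $1<k<n$. When $k=n$, $\gamma=2$ and $u$ has analytic singularities, the identity is equivalent to a formula in \cite[Section 5]{CLi}. Theorem \ref{Av} below sharpens the more general \cite[Theorem 2.4]{DV} as well.

Our main goal is to go beyond functions of this special shape. If $w$ is psh near $0$ and $w\le\tau\ell+O(1)$ with $\tau\ge0$, define its \emph{trace of order $\tau$} on $\P^{n-1}$ by
$$\tr_\tau w\,([z]):=\limsup_{\C^*\ni\zeta\to0}\,(w-\tau\ell)(\zeta z).$$
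This is the restriction of $w-\tau\ell$ to the exceptional divisor of the blow-up of $0$. It is $\tau\omega$-psh or identically $-\infty$. For instance, $\tr_1\varphi_\gamma=u$ if $\gamma>1$.

Call $\psi$ \emph{normalized} if it is psh near $\overline\B$ and $\psi\le0$ on $\B$. Any germ can be normalized by a dilation and the addition of a constant; hypotheses on a normalized function are understood to hold near $\overline\B$. Let $w_\tau$ be the greatest psh function on $\B$ below $\min\{\psi,\tau\ell\}$, and put
$$u_\tau:=\tr_\tau w_\tau,\qquad R_\tau:=\tau\omega+\ddc u_\tau,$$
$$I_k(\psi):=k\int_0^\infty\big(\tau^{k-1}-m_{k-1}(R_\tau)\big)\,d\tau .$$
By convention $m_{k-1}(R_\tau)=0$ when $u_\tau\equiv-\infty$. We say that $\psi$ is \emph{circled} if $\psi(e^{i\theta}z)=\psi(z)$ for all real $\theta$. In that case $u_\tau$ is just a Legendre transform (Lemma \ref{curve}):
\begin{equation}\label{Leg}
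u_\tau(x)=\inf\big\{\psi(z)-\tau\ell(z):\ z\in\B\setminus\{0\},\ \pi(z)=x\big\}.
\end{equation}

Let $\cD\supset\cP$ be the domain of definition of the Monge--Amp\`ere operator, that is, the local version of Cegrell's class \cite{Bl06,Ce04}. The numbers $e_k$ make sense on $\cD$.

\begin{theorem}\label{B}
Let $\psi\in\cD$ be normalized and circled, with Lelong number $\nu$ at $0$. For $1\le k\le n$,
$$e_k(\psi)=I_k(\psi)=\nu^k+k\int_\nu^\infty\big(\tau^{k-1}-m_{k-1}(R_\tau)\big)\,d\tau .$$
Hence $e_k(\psi)=\nu^k$ if and only if $m_{k-1}(R_\tau)=\tau^{k-1}$ for all $\tau>\nu$. Moreover $\nu=0$ implies $e_n(\psi)=0$.
\end{theorem}

For germs invariant under the whole torus $(S^1)^n$, Rashkovskii \cite{Ra13} expressed the $e_k$ as mixed covolumes. For circled germs with an \emph{isolated} singularity, Long Li \cite{LLi} and He, Li and Xu \cite{HLX} bounded $e_n$ from above and deduced the last assertion of the theorem. Deng, Li, Liu, Wang and Zhou \cite{DLLWZ} improved their bound to $e_n\le\nu\lambda^{n-1}$, where $\lambda$ is the maximal directional Lelong number. Theorem \ref{B} gives the exact value in every degree, and the singularity need not be isolated.

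It is natural to ask whether $e_k=I_k$ without any symmetry. The answer is no, but much remains true.

\begin{theorem}\label{C}
Let $\psi$ be normalized and locally bounded away from $0$.
\begin{enumerate}
\item[(i)] We have $e_k(\psi)\le I_k(\psi)$ for $1\le k\le n-1$. This also holds for $k=n$ if $\psi\ge\gamma\ell+O(1)$ for some $\gamma$.
\item[(ii)] If $\psi$ has analytic singularities, or $e^\psi$ is H\"older continuous, then $e_n(\psi)=I_n(\psi)$.
\end{enumerate}
\end{theorem}

We show in Section \ref{sec-ex} that the inequality in (i) can be strict for every $k$, and that it fails for $k=n$ without the growth condition. We do not characterize the case of equality in general. If only the first trace is prescribed, Chi Li's functions are extremal.

\begin{corollary}\label{D}
Fix an $\omega$-psh function $u$ and $1\le k\le n$. Let $\cP_u$ be the set of $\psi\in\cP$ with $e_1(\psi)=1$ and $\tr_1\psi=u$.
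\begin{enumerate}
\item[(i)] For $\gamma>1$, we have $\{e_k(\psi):\psi\in\cP_u,\ \psi\ge\gamma\ell+O(1)\}=[1,F_k(u,\gamma)]$.
\item[(ii)] If $k\le n-1$ and $\tilde e_{k-1}(u)=0$, then $e_k(\psi)=1$ for all $\psi\in\cP_u$.
\end{enumerate}
\end{corollary}

Finally, \cite[Corollary 1.2]{DV} provides germs which have the multiplier ideals of $\ell$ and satisfy $e_k>1$ for $k\ge2$. We determine all the values that can occur.

\begin{theorem}\label{E}
For positive numbers $a_1,\dots,a_n$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $\psi\in\cP$ such that $e_k(\psi)=a_1\cdots a_k$ for all $k$, and $c\psi$ and $c\ell$ have the same multiplier ideal at $0$ for all $c>0$.
\item[(ii)] $1=a_1\le a_2\le\dots\le a_n$.
\end{enumerate}
In (i) one can take $\psi$ circled with $e^\psi$ continuous.
\end{theorem}

Let us comment on the proofs. The arguments in \cite{CLi,DV} use B\l ocki's formula for the Monge--Amp\`ere operator of a maximum. We instead write a difference of two Monge--Amp\`ere measures as a sum of terms $\ddc((f-g)\Theta)$, and identify $(f-g)\Theta$ by plurifine locality before applying $\ddc$. This reduces the computation to lines through $0$. The concave families $(u_\tau)$ are local analogues of the test curves of Ross and Witt Nystr\"om \cite{RWN}. Witt Nystr\"om has described Monge--Amp\`ere measures of circle-invariant functions through partial Legendre transforms, using approximation by finite maxima; see \cite[Section 3]{WN21} and also \cite{WN19}. We borrow that approximation. A truncation argument then handles non-isolated singularities, and a degeneration to a circled germ handles the absence of symmetry.

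Section \ref{sec-A} contains the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} and Corollary \ref{D} are proved in Section \ref{sec-B}. The counterexamples and Theorem \ref{E} occupy Section \ref{sec-ex}.

\section{Proof of Theorem \ref{A}}\label{sec-A}

We begin by listing the facts about intersections of currents that we use.

Suppose that each of the psh functions $\psi_1,\dots,\psi_q$ is locally bounded outside an analytic set, and that any $m$ of these $q$ sets meet in codimension at least $m$. Then $\psi_1\,\ddc\psi_2\wedge\dots\wedge\ddc\psi_q$ has locally finite mass. Its $\ddc$ is the product $\ddc\psi_1\wedge\dots\wedge\ddc\psi_q$, which is positive, symmetric, multilinear and continuous along decreasing sequences \cite[III.4]{De}. For $\psi_1,\dots,\psi_n\in\cP$, let $e(\psi_1,\dots,\psi_n)$ be the mass of the product at $0$. The \emph{comparison theorem} (\cite[III.7]{De}, \cite[Lemma 4.1]{ACCP}) states that
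\begin{equation}\label{comp}
\psi_j\le\psi_j'+O(1)\ \text{ for all }j\quad\Longrightarrow\quad e(\psi_1,\dots,\psi_n)\ge e(\psi_1',\dots,\psi_n').
\end{equation}

\emph{Plurifine locality} \cite{BT,BEGZ} states that if locally bounded psh functions satisfy $\psi_j=\psi_j'$ on a plurifine open set, then $\bigwedge\ddc\psi_j=\bigwedge\ddc\psi_j'$ on that set. Finite intersections of sets $\{f>g\}$, with $f,g$ psh, are plurifine open.

For positive currents $R_j=a_j\omega+\ddc u_j$ on $\P^{n-1}$, the product $\langle R_1\wedge\dots\wedge R_q\rangle$ is the increasing limit, as $N\to\infty$, of
$$\mathbf 1_{\bigcap_j\{u_j>-N\}}\bigwedge\nolimits_j\big(a_j\omega+\ddc\max\{u_j,-N\}\big).$$
It is multilinear and does not charge pluripolar sets \cite{BEGZ}. Its mass does not decrease when each $u_j$ is replaced by a larger $a_j\omega$-psh function \cite{WN19,DDL}. Consequently, if $R=a\omega+\ddc u$ and $R'=b\omega+\ddc u'$ are positive, with $a\le b$ and $u\le u'$, then
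\begin{equation}\label{mono}
m_q(R)\le\int_{\P^{n-1}}\langle R^j\wedge R'^{\,q-j}\rangle\wedge\omega^{n-1-q}\le m_q(R')\le b^q,\qquad 0\le j\le q .
\end{equation}
To see this, replace $R$ first by $R+(b-a)\omega$ and then by $R'$.

The following identity is the basis of the paper.

\begin{lemma}\label{key}
Let $0<a<b$, and let $R=a\omega+\ddc u$ and $R'=b\omega+\ddc u'$ be positive. Put $h:=a\ell+u\circ\pi$ and $h':=b\ell+u'\circ\pi$. Let $g\in\cP$ satisfy, on a punctured neighborhood of $0$,
$$h'\le g\le b\ell+O(1),\qquad g=h'\ \text{ on }\{h>g\}.$$
Then for $f:=\max\{h,g\}$ and $1\le k\le n$,
$$e_k(g)-e_k(f)=(b-a)\sum_{j=0}^{k-1}\int_{\P^{n-1}}\langle R^j\wedge R'^{\,k-1-j}\rangle\wedge\omega^{n-k}.$$
\end{lemma}

\begin{proof}
Put $\Theta_j:=(\ddc f)^j\wedge(\ddc g)^{k-1-j}\wedge(\ddc\ell)^{n-k}$. By telescoping,
\begin{equation}\label{tele}
e_k(f)-e_k(g)=\sum_{j=0}^{k-1}\int_{\{0\}}\ddc\big((f-g)\Theta_j\big).
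\end{equation}
Let $\mu_j:=\langle R^j\wedge R'^{\,k-1-j}\rangle\wedge\omega^{n-k}$ and $S_j:=\int[L_x]\,d\mu_j(x)$, where $L_x\subset\C^n$ is the line defined by $x\in\P^{n-1}$. Away from $0$ we have $S_j=\pi^*\mu_j$.

On $W:=\{h>g\}\setminus\{0\}$ we have $f=h$ and $g=h'$, and these values are finite. Hence $W$ is the union of the plurifine open sets $W_N:=W\cap\pi^{-1}\{u>-N,\ u'>-N\}$. On $W_N$ the functions $f$ and $g$ agree with the locally bounded psh functions
$$a\ell+\max\{u,-N\}\circ\pi,\qquad b\ell+\max\{u',-N\}\circ\pi .$$
Products of bounded potentials commute with pull-back by the submersion $\pi$, as one sees by regularization. So plurifine locality gives $\Theta_j=S_j$ on each $W_N$, hence on $W$. Outside $W\cup\{0\}$ we have $f=g$. Neither current charges $\{0\}$, since both are closed and positive of bidimension $(1,1)$. Therefore
$$(f-g)\Theta_j=(f-g)S_j .$$

For a test function $\chi$ supported near $0$, Fubini's theorem now gives
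$$\int\chi\,\ddc\big((f-g)\Theta_j\big)=\int_{\P^{n-1}}\Big(\int_{L_x}\chi\,\big(\ddc (f|_{L_x})-\ddc (g|_{L_x})\big)\Big)\,d\mu_j(x).$$
Since $f$ and $g$ are bounded on a spherical shell, the Riesz masses of their restrictions to a small disc in $L_x$ are bounded independently of $x$. We may thus let $\chi$ decrease to $\mathbf 1_{\{0\}}$. The inner integral tends to the difference of the Lelong numbers of $f|_{L_x}$ and $g|_{L_x}$ at $0$. If $u(x)$ and $u'(x)$ are finite, which holds $\mu_j$-almost everywhere, these numbers are $a$ and $b$. So the $j$-th term in (\ref{tele}) is $(a-b)\mu_j(\P^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The case $\gamma=1$ is clear from (\ref{comp}). For $\gamma>1$, apply Lemma \ref{key} with $a=1$, $b=\gamma$, $u'=0$ and $g=\gamma\ell$:
$$\gamma^k-e_k(\varphi_\gamma)=(\gamma-1)\sum_{j=0}^{k-1}\gamma^{k-1-j}\big(1-\tilde e_j(u)\big)=\gamma^k-F_k(u,\gamma).$$
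The two inequalities follow because $\tilde e_j(u)$ increases with $j$, by monotonicity of non-pluripolar masses.

For optimality, take $u=\log\|(z_1,\dots,z_q)\|-\ell$ with $1\le q\le n-1$. Its polar set has codimension $q$. For $j<q$ the classical power $(\omega+\ddc u)^j$ does not charge this set, so $\tilde e_j(u)=0$. For $j\ge q$ the power vanishes off this set, so $\tilde e_j(u)=1$. The lower bound is therefore attained for $q=k-1$, and the upper bound for $q=1$.
\end{proof}

We next record a version of the semicontinuity of Lelong numbers in families; compare \cite[III.8]{De} and \cite[Section 2]{DLLWZ}. Here $\D$ is the unit disc.

\begin{lemma}\label{semi}
Let $\Psi$ be psh on $\D\times\B$ and locally bounded outside $Z:=\D\times\{0\}$. Put $\Psi_\zeta:=\Psi(\zeta,\cdot)$. If $e_k(\Psi_\zeta)\ge c$ for all $\zeta\ne0$, then $e_k(\Psi_0)\ge c$.
\end{lemma}

\begin{proof}
As $Z$ has codimension $n$, the current $T:=(\ddc\Psi)^k\wedge(\ddc\ell(z))^{n-k}$ is well defined. So is $T_a:=\ddc(\log|\zeta-a|\,T)$ for every $a\in\D$. The latter equals the measure $(\ddc\Psi_a)^k\wedge(\ddc\ell)^{n-k}$ on $\{a\}\times\B$. Indeed, this is true for smooth potentials, and both sides are continuous along decreasing sequences.

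By the Skoda--El Mir and support theorems \cite[III.2]{De}, $T=c'[Z]+T'$, where $T'$ is closed, positive and does not charge $Z$. Hence $e_k(\Psi_a)=c'+T'_a(Z)$, where $T_a':=\ddc(\log|\zeta-a|\,T')\ge0$. For a positive test form $\alpha$ of bidegree $(1,1)$ on $\D$, Fubini's theorem gives $\int T_a'\,\alpha(a)=T'\wedge\alpha(\zeta)$. This measure does not charge $Z$, so $T'_a(Z)=0$ for almost every $a$. Thus $c\le c'\le e_k(\Psi_0)$.
\end{proof}

\begin{theorem}\label{Av}
Let $1\le\beta\le\gamma$. Let $v$ be psh on $\C^n$ and locally bounded away from $0$, with $e_1(v)=\beta$ and with $v-\gamma\ell$ bounded outside $\B$. Let $u$ be $\omega$-psh and $\varphi:=\max\{\ell+u\circ\pi,v\}$. Then
$$F_k(u,\beta)\le e_k(\varphi)\le F_k(u,\gamma),\qquad 1\le k\le n .$$
\end{theorem}

\begin{proof}
The lower bound holds because $\varphi\le\varphi_\beta+O(1)$ near $0$. The function $v(z/\zeta)+\gamma\log|\zeta|$ is bounded above on $(\D\setminus\{0\})\times\B$, and equals $\gamma\ell(z)+O(1)$ where $\|z\|\ge|\zeta|$. Hence
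$$\Psi(\zeta,z):=\max\{\ell(z)+u(\pi(z)),\ v(z/\zeta)+\gamma\log|\zeta|\}$$
extends to a function as in Lemma \ref{semi}, with $\Psi_0=\varphi_\gamma+O(1)$. For fixed $\zeta\ne0$ we have $\Psi_\zeta(\zeta z)=\varphi(z)+O(1)$, so $e_k(\Psi_\zeta)=e_k(\varphi)$. Lemma \ref{semi} and Theorem \ref{A} give the upper bound.
\end{proof}

The setting of \cite[Theorem 2.4]{DV} is the case $1<\beta\le\gamma=2$. In fact every germ $v\in\cP$ has an extension of the above type. Take a small $r$, and choose $\gamma$ and $c$ so that $\gamma\ell+c$ is below $v$ near $\|z\|=r$ and above $v$ near $\|z\|=2r$. Then glue the two functions by taking their maximum on the shell. So for \emph{any} $v\in\cP$ with $e_1(v)>1$, we have $e_k(\varphi)=1$ if and only if $\tilde e_{k-1}(u)=0$.

\section{Proof of Theorems \ref{B} and \ref{C}}\label{sec-B}

We first reinterpret traces. Let $w\le\tau\ell+O(1)$ be psh on $\B$. The function $w(\zeta z)-\tau\log|\zeta|$ is bounded above, so it extends to a psh function on $\D\times\B$. The value of a subharmonic function at a point is its upper limit there. Hence
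\begin{equation}\label{fam}
\big(w(\zeta z)-\tau\log|\zeta|\big)\big|_{\zeta=0}=\tau\ell(z)+\tr_\tau w\,(\pi(z)),\qquad z\neq 0 .
\end{equation}
In particular $\tr_\tau w$ is $\tau\omega$-psh or identically $-\infty$.

From now on $\psi$ is normalized, $\nu$ is its Lelong number at $0$, and $h_\tau:=\tau\ell+u_\tau\circ\pi$.

\begin{lemma}\label{curve}
For every $x$, the function $\tau\mapsto u_\tau(x)\in[-\infty,0]$ is nondecreasing and concave, and it is $-\infty$ for $\tau<\nu$. If $\psi$ is circled, then (\ref{Leg}) holds, $u_\tau\not\equiv-\infty$ for $\tau>\nu$, and $\psi=\sup_{\tau\ge0}h_\tau$ on $\B\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $\sigma\ge\tau$ and $0<s<1$, the definition of the envelopes gives
$$w_\tau+(\sigma-\tau)\ell\le w_\sigma,\qquad sw_\tau+(1-s)w_\sigma\le w_{s\tau+(1-s)\sigma},\qquad w_\tau\le\psi\le\nu\ell .$$
Taking traces by means of (\ref{fam}) proves the first assertion.

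Let $\psi$ be circled, and let $\hat u$ be the right-hand side of (\ref{Leg}). The maximum principle for $w_\tau-\tau\ell$ on discs in $L_x$ gives $u_\tau\le\hat u$. Conversely, Kiselman's minimum principle \cite{Ki} shows that
$$\tau\ell(z)+\hat u(\pi(z))=\inf\{\psi(e^sz)-\tau\operatorname{Re}s:\ \operatorname{Re}s+\ell(z)<0\}$$
is psh or identically $-\infty$. On $\B$ it lies below $\psi$, and below $\tau\ell$ because $\hat u\le0$. So it lies below $w_\tau$, and $\hat u\le u_\tau$.

On each line, $\psi$ is identically $-\infty$ or a convex nondecreasing function of $\ell$. Its supporting lines give $\psi=\sup_\tau h_\tau$. For almost every line the slope at $-\infty$ is $\nu$ (Siu's theorem, \cite[III.7]{De}), and then the infimum in (\ref{Leg}) is finite for $\tau>\nu$.
\end{proof}

\noindent\textbf{Germs with a logarithmic lower bound.} The next statement contains the essential part of both theorems.

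\begin{proposition}\label{main}
Assume that $\psi\ge\gamma\ell-C$ on $\B$, with $\gamma,C>0$. Let $\chi\in\cP$ satisfy $\chi\le\sup_{\tau\ge0}h_\tau+O(1)$ on a punctured neighborhood of $0$; for instance $\chi=\gamma\ell$. Then
$$e_k(\psi)\le I_k(\psi)\le e_k(\chi),\qquad 1\le k\le n .$$
\end{proposition}

\begin{proof}
For $\tau\ge\gamma$ we have $w_\tau\ge\tau\ell-C$, so $-C\le u_\tau\le0$. Let $\tau_0:=\inf\{\tau\geq 0:u_\tau\not\equiv-\infty\}$. Increasing $\gamma$, we may assume $\gamma>\tau_0$. Then
$$I_k(\psi)=\gamma^k-k\int_{\tau_0}^\gamma m_{k-1}(R_\tau)\,d\tau .$$
Fix $N\ge2$ and put
$$\delta:=(\gamma-\tau_0)/N,\qquad\tau_i:=\tau_0+i\delta,\qquad g_i:=\max\{h_{\tau_i},\dots,h_{\tau_N}\}\in\cP\quad(1\le i\le N).$$

We claim that $e_k(g_1)\to I_k(\psi)$ as $N\to\infty$. On $\B\setminus\{0\}$ we have $h_{\tau_{i+1}}\le g_{i+1}\le\tau_{i+1}\ell$. If $h_{\tau_i}(z)>g_{i+1}(z)$, then the concave function $\tau\mapsto h_\tau(z)$ decreases on $[\tau_{i+1},\infty)$, so $g_{i+1}(z)=h_{\tau_{i+1}}(z)$. Lemma \ref{key} therefore applies to $h=h_{\tau_i}$, $h'=h_{\tau_{i+1}}$ and $g=g_{i+1}$. Together with (\ref{mono}) it yields
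$$k\delta\,m_{k-1}(R_{\tau_i})\le e_k(g_{i+1})-e_k(g_i)\le k\delta\,m_{k-1}(R_{\tau_{i+1}}).$$
Sum over $1\le i\le N-1$ and note that $e_k(g_N)=\gamma^k$. The function $m_{k-1}(R_\tau)$ is monotone and bounded on $[\tau_0,\gamma]$, so its Riemann sums converge. This proves the claim.

Next consider the psh function on $\D\times\B$ given by
$$\Psi(\zeta,z):=\max_{1\le i\le N}\big(w_{\tau_i}(\zeta z)-\tau_i\log|\zeta|\big)\ge\gamma\ell(z)-C .$$
By (\ref{fam}), $\Psi_0=g_1$. For $\zeta\neq0$ we have $\Psi_\zeta(z)\le\psi(\zeta z)-\gamma\log|\zeta|$, so $e_k(\Psi_\zeta)\ge e_k(\psi)$. Lemma \ref{semi} gives $e_k(\psi)\le e_k(g_1)$.

Finally, $h_\tau+\delta\ell\le g_1+C$ on $\B\setminus\{0\}$ for every $\tau\ge0$. This is trivial for $\tau<\tau_0$. For $\tau_{i-1}\le\tau\le\tau_i$ it follows from $u_\tau\le u_{\tau_i}$, and for $\tau\ge\gamma$ from $h_\tau\le\gamma\ell\le h_\gamma+C$. By (\ref{comp}),
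$$e_k(\psi)\le e_k(g_1)\le e_k(\chi+\delta\ell).$$
Let $N\to\infty$. The right-hand side tends to $e_k(\chi)$ by multilinearity.
\end{proof}

\noindent\textbf{Truncation.} Put $\psi^\gamma:=\max\{\psi,\gamma\ell\}$. The example of \cite{LX} shows that $e_n(\psi^\gamma)$ need not tend to $e_n(\psi)$ as $\gamma\to\infty$. We show that no mass is lost in lower degrees, or when $\psi$ is circled.

\begin{lemma}\label{trunc}
If $\psi\in\cP$ and $1\le k\le n-1$, then $0\le e_k(\psi)-e_k(\psi^\gamma)\le e_{k+1}(\psi)/\gamma$.
\end{lemma}

\begin{proof}
Let $\Theta:=(\ddc\psi)^k\wedge(\ddc\ell)^{n-k-1}$, and define $\Theta^\gamma$ in the same way from $\psi^\gamma$. These currents do not charge $0$, and they agree on $\{\psi>\gamma\ell\}$ by plurifine locality. Hence $(\psi^\gamma-\gamma\ell)\Theta=(\psi^\gamma-\gamma\ell)\Theta^\gamma$. Applying $\ddc$ and taking the mass at $0$, we get
$$\gamma\big(e_k(\psi)-e_k(\psi^\gamma)\big)=\int_{\{0\}}\ddc\psi^\gamma\wedge\Theta\ -\ e_{k+1}(\psi^\gamma).$$
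Both inequalities now follow from (\ref{comp}).
\end{proof}

We need some properties of $\cD$. It is a convex cone, and it contains every psh function lying above one of its members. Products of $n$ members are multilinear and continuous along decreasing sequences with limits in $\cD$ \cite{Bl06,Ce04}. The comparison theorem (\ref{comp}) remains valid \cite[Lemma 4.1]{ACCP}. The operator $(\ddc\,\cdot\,)^n$ is also continuous along sequences in $\cD$ which increase almost everywhere to a psh function \cite{Ce12}.

\begin{lemma}\label{trunc2}
If $\psi\in\cD$ is normalized and circled, then $I_k(\psi^\gamma)\to I_k(\psi)$ and $e_k(\psi^\gamma)\to e_k(\psi)$ as $\gamma\to\infty$, for $1\le k\le n$.
\end{lemma}

\begin{proof}
For a circled psh function $w$ on $\B$ and $0<\sigma<\gamma$, put
$$w^{[\sigma]}(z):=\inf_{0<|\zeta|\le1}\big(w(\zeta z)-\sigma\log|\zeta|\big)\le w(z).$$
By the minimum principle, this is psh or identically $-\infty$. We claim that
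\begin{equation}\label{star}
w\le\psi^\gamma+C\quad\Longrightarrow\quad w^{[\sigma]}\le(1-\sigma/\gamma)\psi+C .
\end{equation}
Indeed, take a real number $c$ with $\psi(z)\le c\le0$, and put $\zeta:=e^{c/\gamma}$. As $\psi$ is circled, $\psi(\zeta z)\le\psi(z)\le c$. Also $\gamma\ell(\zeta z)\le c$. So $w^{[\sigma]}(z)\le c+C-\sigma c/\gamma$, which proves (\ref{star}).

\emph{Convergence of $I_k$.} Let $u^\gamma_\tau,h^\gamma_\tau,R^\gamma_\tau$ be the objects attached to $\psi^\gamma$. The functions $u_\tau^\gamma$ decrease with $\gamma$ and stay above $u_\tau$. For $0<\tau<\gamma$, apply (\ref{star}) to $w=h^\gamma_\tau$, for which $w^{[\tau]}=w$ and $C=0$. With $\kappa:=(1-\tau/\gamma)^{-1}$ we obtain $\kappa h_\tau^\gamma\le\psi$, hence $\kappa u_\tau^\gamma\le u_{\kappa\tau}$ by (\ref{Leg}). By (\ref{mono}),
$$m_{k-1}(R_\tau)\le m_{k-1}(R^\gamma_\tau)\le m_{k-1}(\kappa R^\gamma_\tau)\le m_{k-1}(R_{\kappa\tau}).$$
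So $m_{k-1}(R_\tau^\gamma)$ decreases to $m_{k-1}(R_\tau)$ at every continuity point of this monotone function of $\tau$. Monotone convergence gives $I_k(\psi^\gamma)\to I_k(\psi)$.

\emph{Convergence of $e_k$.} We use Green functions of singularities, as in \cite{Ra06}. For a normalized $\phi\in\cD$ and $C>0$, let $P_C\phi$ be the greatest psh function on $\B$ below $\min\{\phi+C,0\}$. Let $G_\phi$ be the upper semicontinuous regularization of $\sup_CP_C\phi$. Since $\phi\le P_C\phi\le\phi+C$, we have $e_n(P_C\phi)=e_n(\phi)$. The mass of $\{0\}$ is upper semicontinuous under weak convergence, so $e_n(G_\phi)\ge e_n(\phi)$. As $G_\phi\ge\phi$, equality holds.

On $\B\cap\{\gamma\ell>-C\}$ the obstacle $\min\{\psi^\gamma+C,0\}$ vanishes, so $P_C\psi^\gamma$ is maximal there. Letting $C\to\infty$ gives
\begin{equation}\label{green}
(\ddc G_{\psi^\gamma})^n=e_n(\psi^\gamma)\,\delta_0 .
\end{equation}

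Put $w:=P_C\psi^\gamma$, which is circled. By (\ref{star}) and the definition of $G_\psi$, we have $w^{[\sigma]}\le(1-\sigma/\gamma)G_\psi$. Suppose that $z\ne0$ and $w(z)\ge\sigma\ell(z)$. The function $t\mapsto w(e^tz/\|z\|)$ is convex and nonpositive on $t<0$, so its right derivative at $t=\ell(z)$ is at most $w(z)/\ell(z)\le\sigma$. Hence $w^{[\sigma]}(z)=w(z)$. We have shown that
$$P_C\psi^\gamma\le\max\{\sigma\ell,(1-\sigma/\gamma)G_\psi\}.$$
The right-hand side is psh and independent of $C$, so it also bounds $G_{\psi^\gamma}$. Let $\gamma\to\infty$ and then $\sigma\to\infty$. Since $G_{\psi^\gamma}\ge G_\psi$, it follows that $G_{\psi^\gamma}$ decreases to $G_\psi$. By (\ref{green}), $e_n(\psi^\gamma)\to e_n(G_\psi)=e_n(\psi)$.

Apply this to $\psi+\ell$, noting that $(\psi+\ell)^{\gamma+1}=\psi^\gamma+\ell$. We get $\sum_k\binom nke_k(\psi^\gamma)\to\sum_k\binom nke_k(\psi)$. As $e_k(\psi^\gamma)\le e_k(\psi)$ for each $k$, every term converges.
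\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{curve}, Proposition \ref{main} applies to $\psi^\gamma$ with $\chi=\psi^\gamma$. So $e_k(\psi^\gamma)=I_k(\psi^\gamma)$, and Lemma \ref{trunc2} gives $e_k(\psi)=I_k(\psi)$. The interval $(0,\nu)$ contributes $\nu^k$ to $I_k(\psi)$. The integrand is nonnegative and $m_{k-1}(R_\tau)$ is monotone, which gives the criterion for $e_k(\psi)=\nu^k$. Lastly, $e_n(\psi^\gamma)\le e(\psi,\gamma\ell,\dots,\gamma\ell)=\gamma^{n-1}\nu$ by (\ref{comp}). If $\nu=0$, Lemma \ref{trunc2} thus gives $e_n(\psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) Under the growth condition this is Proposition \ref{main}. In general $e_k(\psi^\gamma)\le I_k(\psi^\gamma)\le I_k(\psi)$, the second inequality coming from $\psi^\gamma\ge\psi$ and (\ref{mono}). For $k<n$ we conclude by Lemma \ref{trunc}.

(ii) We pass to initial ideals, a device familiar from \cite{dFEM}. Let $J\subset\cO:=\cO_{\C^n,0}$ be an ideal whose zero set is $\{0\}$, and write $|J|$ for the maximum of the moduli of a finite set of generators. Recall that $e_n(\log|J|)$ is the Samuel multiplicity $e(J)=\lim_m n!\,m^{-n}\dim\cO/J^m$ \cite[Lemma 2.1]{De09}. Recall also Lech's inequality $e(J)\le n!\dim\cO/J$ \cite{Le}. We first show that, for $c>0$,
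\begin{equation}\label{alg}
c\log|J|\le\psi+O(1)\ \text{ near }0\quad\Longrightarrow\quad e_n(\psi)\le I_n(\psi)\le c^ne(J).
\end{equation}

The hypothesis implies the growth condition, so Proposition \ref{main} applies. Let $J_m$ be the ideal generated by the lowest-degree homogeneous parts of the elements of $J^m$. It has the same colength as $J^m$. Choose generators $Q_1,\dots,Q_r$ of $J_m$ which are the lowest-degree parts of $f_1,\dots,f_r\in J^m$. We may take the $f_i$ to be polynomials, because $J^m$ contains a power of the maximal ideal. With $\sigma_i:=\frac cm\deg Q_i$, we have $\frac cm\log|f_i|\le\min\{\psi,\sigma_i\ell\}+O(1)$ on $\B$. Thus $\frac cm\log|f_i|\le w_{\sigma_i}+O(1)$, and taking traces gives $\frac cm\log|Q_i|\le h_{\sigma_i}+O(1)$. So we can take $\chi=\frac cm\log|J_m|$ in Proposition \ref{main}:
$$e_n(\psi)\le I_n(\psi)\le(c/m)^ne(J_m)\le(c/m)^n\,n!\dim\cO/J^m .$$
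Letting $m\to\infty$ proves (\ref{alg}).

If $\psi$ is bounded near $0$, apply (\ref{alg}) to the maximal ideal and let $c\to0$. Assume it is unbounded. If $\psi$ has analytic singularities, (\ref{alg}) is the assertion. If $e^\psi$ is H\"older continuous, then by \cite[Lemma 5.10]{BFJ} there is $A>0$ such that the multiplier ideals $\mathcal I(q\psi)$ satisfy
$$\psi+O(1)\le\tfrac1q\log|\mathcal I(q\psi)|\le(1-A/q)\psi+O(1)$$
near $0$ for large $q$. Take $J=\mathcal I(q\psi)$ and $c=1/(q-A)$ in (\ref{alg}). This gives $e_n(\psi)\le I_n(\psi)\le(1-A/q)^{-n}e_n(\psi)$, and we let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(i) Let $\psi\in\cP_u$ with $\psi\ge\gamma\ell+O(1)$. Then $e_k(\psi)\ge1$ by (\ref{comp}). Replacing $\psi$ by $\psi(rz)-\log r$ with $r$ small, we may assume that it is defined near $\overline\B$. Put
$$\Psi(\zeta,z):=\max\{\psi(\zeta z)-\log|\zeta|,\ \gamma\ell(z)\}.$$
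Then $\Psi_0=\varphi_\gamma$, and $\Psi_\zeta(z)=\psi(\zeta z)+O(1)$ for fixed $\zeta\ne0$. Lemma \ref{semi} and Theorem \ref{A} give $e_k(\psi)\le F_k(u,\gamma)$.

The functions $\varphi_\beta$ with $1<\beta\le\gamma$ realize all values in $(1,F_k(u,\gamma)]$. The function $\max\{\ell+u\circ\pi,\ \ell-\sqrt{-\ell}\}$ belongs to $\cP_u$ and lies above $(1+\epsilon)\ell+O(1)$ for every $\epsilon>0$. It therefore realizes the value $1$.

(ii) For $\gamma>1$ we have $\psi^\gamma\in\cP_u$ and $F_k(u,\gamma)=1$. So $e_k(\psi^\gamma)=1$ by (i), and Lemma \ref{trunc} applies.
\end{proof}

\section{Examples and proof of Theorem \ref{E}}\label{sec-ex}

The first example shows that Corollary \ref{D}(ii) is false for $k=n$, and that the growth condition in Theorem \ref{C}(i) cannot be omitted.

\begin{proposition}
There is a normalized $\psi$, locally bounded away from $0$, such that $e_1(\psi)=1$, the trace $\tr_1\psi$ has full mass, and $e_n(\psi)>1=I_n(\psi)$.
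\end{proposition}

\begin{proof}
By \cite{LX} there is $V\in\cP$ with $e_1(V)=0$ and $e_n(V)=1$. Since $e_{n-1}(V^\gamma)\le\gamma^{n-2}e_1(V)$, Lemma \ref{trunc} gives $e_{n-1}(V)=0$. By Crofton's formula, $\ddc\ell$ is the average of the hyperplanes through $0$. So there is such a hyperplane $\Lambda$ for which $(\ddc (V|_\Lambda))^{n-1}$ has no mass at $0$.

Let $\rho:X\to\C^n$ be the blow-up of $0$, let $E\simeq\P^{n-1}$ be its exceptional divisor, and let $p:X\to\P^{n-1}$ be the projection. The form $\theta:=p^*\omega+\ddc\|\rho\|^2$ is K\"ahler. Take a chart in $\rho^{-1}(\B)$, centered at a point $x_0\in E$, in which $E$ is $\Lambda$. By the gluing described after Theorem \ref{Av}, we may assume that $V$ is psh on this chart and smooth outside a small closed ball. Let $\chi$ be a cut-off function supported in the chart and equal to $1$ near that ball. For small $\epsilon>0$, the function $s:=\epsilon\chi V$ is $\theta$-psh on $X$. Put
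$$\psi:=\ell+\|z\|^2+s\circ\rho^{-1}-c,$$
with $c$ so large that $\psi$ is normalized.

The trace $u:=\tr_1\psi=s|_E-c$ is locally bounded away from $x_0$; in particular $e_1(\psi)=1$. By the choice of $\Lambda$, the probability measure $(\omega+\ddc u)^{n-1}$ has no atom at $x_0$. So $u$ has full mass. Since $\psi\le\ell$, we have $u_1=u$. For $\tau\ge1$, (\ref{mono}) and multilinearity then give
$$m_{n-1}(R_\tau)\ge m_{n-1}\big(R_1+(\tau-1)\omega\big)=\tau^{n-1}.$$
Hence $I_n(\psi)=1$. On the other hand, Stokes' theorem, used on $\B$ and on $\rho^{-1}(\B)$, gives
$$\int_\B(\ddc\psi)^n=\int_\B\big(\ddc(\ell+\|z\|^2)\big)^n=1+\int_{\rho^{-1}(\B)}\theta^n=1+\int_{\rho^{-1}(\B)}(\theta+\ddc s)^n .$$
Subtracting the mass of $\B\setminus\{0\}$, we find $e_n(\psi)=1+\int_E(\theta+\ddc s)^n\ge1+\epsilon^n$.
\end{proof}

The second example shows that the growth condition does not force equality.

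\begin{proposition}
There is a normalized $\psi\ge\ell$ with $e_k(\psi)=0$ and $I_k(\psi)=1$ for $1\le k\le n$.
\end{proposition}

\begin{proof}
Put $b_j:=e^{-2^j}$, $p_N(\zeta):=\sum_{j=1}^N2^{-j}\log|\zeta-b_j|$ and $\psi:=\max\{p_\infty(z_1)-1,\ell\}$. The Riesz measure of $p_\infty$ has no atom at $0$. So $e_k(\psi)\le e_1(\psi)=0$ by (\ref{comp}). As $u_\tau=0$ for $\tau\ge1$, it suffices to show that $u_\tau\equiv-\infty$ for $\tau<1$.

Fix $y=(1,y')$ with $\|y\|<2$. The function $s(\zeta):=(w_\tau-\tau\ell)(\zeta y)$ is subharmonic and nonpositive near $\{|\zeta|\le1/2\}$, and $s(0)=u_\tau([y])$. The discs $D_j:=\{|\zeta-b_j|\le e^{-4^j}\}$ are disjoint and avoid $0$, and $|\zeta-b_i|\ge b_j/2$ on $D_j$ for $i\ne j$. On $D_j$ we have $p_\infty\le-2^j$ and $\ell(\zeta y)=-2^j+O(1)$. Hence, for $j\le N$,
$$s\le-(1-\tau)2^j+O(1),\qquad p_N\ge-2^{j+1}-\log2\qquad\text{on }\partial D_j,$$
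uniformly in $j$ and $N$. Also $p_N$ is uniformly bounded on $|\zeta|=1/2$. The maximum principle on $\{|\zeta|<1/2\}\setminus\bigcup_{j\le N}D_j$ gives
$$s(0)\le\tfrac{1-\tau}2\,p_N(0)+O(1)=-\tfrac{1-\tau}2N+O(1).$$
So $u_\tau=-\infty$ on an open set, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Assume (i). The multiplier ideals of the functions $c\psi$ determine the Lelong number \cite{BFJ}, so $a_1=1$. The inequalities $e_k^2\le e_{k-1}e_{k+1}$ of \cite[Lemma 2.1]{DP} give $a_k\le a_{k+1}$.

Assume (ii). As in \cite{CLi}, we start from a polar Cantor set. Let $\mu$ be the law of $\sum_{j\ge1}\epsilon_je^{-2^j}$, where the digits $\epsilon_j$ are independent and uniform in $\{0,1\}$. It has no atoms, and its support $K$ lies in $[0,1/2]$. Two points of $K$ whose digits first differ at place $j$ are at distance at most $2e^{-2^j}$. So on $K$ the logarithmic potential of $\mu$ is at most $\sum_j2^{-j}(\log2-2^j)=-\infty$. Let $\mu_j$ and $K_j$ be the translates of $\mu$ and $K$ by $j$, and set
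$$P_z(t):=z_1+z_2t+\dots+z_nt^{n-1},\qquad H_j(z):=\int\log|P_z|\,d\mu_j,\qquad\psi:=\max_{1\le j\le n}a_jH_j .$$
Each $H_j$ is psh and satisfies $H_j(\zeta z)=H_j(z)+\log|\zeta|$. Factoring $P_z$ shows that $H_j=-\infty$ on the closed set where $P_z$ has a zero in $K_j$. Off this set $H_j$ is pluriharmonic. So $e^{H_j}$ is continuous. A nonzero $P_z$ cannot have a zero in each of the $n$ disjoint sets $K_j$. Hence $\psi\in\cP$ is circled, $e^\psi$ is continuous, and $\psi\ge a_n\ell+O(1)$ on $\B$ by homogeneity.

\emph{Multiplier ideals.} We have $\ddc H_j=\int[\Lambda_t]\,d\mu_j(t)$, where $\Lambda_t:=\{z:P_z(t)=0\}$. So the Lelong number of $H_1$ at $z\ne0$ is $\mu_1(\{P_z=0\})=0$. Thus $H_1=\ell+u\circ\pi$, where $u$ has zero Lelong numbers everywhere. For such $u$, the functions $cH_1$ and $c\ell$ have the same multiplier ideal at $0$ \cite[Lemma 2.6]{DV}. Since $H_1\le\psi\le\ell+O(1)$ near $0$, so does $c\psi$. In particular $e_1(\psi)=1$.

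\emph{Lower bounds.} Let $2\le k\le n$ and $T:=(\ddc\psi)^{k-1}\wedge(\ddc\ell)^{n-k}$. On the open set $\{\psi>\max_{j\ge k}a_jH_j\}$, the function $\psi$ is locally a maximum of at most $k-1$ pluriharmonic functions. Up to a pluriharmonic term it is then a pull-back from $\C^{k-2}$, so $T=0$ there. Consequently, for large $C$, the function $\psi':=\max\{\psi,a_k\ell+C\}$ equals $a_k\ell+C$ on the support of $T$ in $\B$. By (\ref{comp}),
\begin{equation}\label{low}
e_k(\psi)\ge\int_{\{0\}}\ddc(\psi'T)=a_k\,e_{k-1}(\psi).
\end{equation}

\emph{Upper bound.} We prove $e_n(\psi)\le a_1\cdots a_n$ by induction on the dimension. In dimension one, $\psi=a_1\log|z_1|$. For $M\ge a_n$, put $f_M:=\max\{a_nH_n,M\ell\}\le\psi+O(1)$. By (\ref{comp}), the measure $\ddc f_M\wedge(\ddc\psi)^{n-1}$ has mass at least $e_n(\psi)$ at $0$. On $\B$, the functions $f_M$ decrease to $a_nH_n$ as $M\to\infty$. Weak convergence and Fubini's theorem give
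$$e_n(\psi)\le a_n\int_{\{0\}}\ddc H_n\wedge(\ddc\psi)^{n-1}=a_n\int_{K_n}e_{n-1}(\psi|_{\Lambda_t})\,d\mu_n(t).$$
For $t\in K_n$ we have $H_n=-\infty$ on $\Lambda_t$. Writing $P_z(t')=(t'-t)Q(t')$ identifies $\Lambda_t$ with the space of polynomials $Q$ of degree at most $n-2$. For $j<n$, the function $H_j$ differs on $\Lambda_t$ from $\int\log|Q|\,d\mu_j$ by a finite constant. So $\psi|_{\Lambda_t}$ is, up to a bounded term, the function built from $a_1,\dots,a_{n-1}$ in dimension $n-1$. This completes the induction.

Together with (\ref{low}), the upper bound gives
$$a_1\cdots a_k\le e_k(\psi)\le\frac{e_n(\psi)}{a_{k+1}\cdots a_n}\le a_1\cdots a_k ,$$
which proves (i).
\end{proof}

\end{document}
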